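\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{MainThm}{Theorem}
\renewcommand{\theMainThm}{\Alph{MainThm}}
\newtheorem{MainCor}[MainThm]{Corollary}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{ques}[theo]{Question}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\HH}{\mathbf H}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\eps}{\varepsilon}
\newcommand{\z}{\mathfrak z}

\title{The volume of complete quotients of rank one Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a simple Lie group of real rank one, and let $\Gamma$ be any discrete subgroup of $G\times G$ acting properly discontinuously on $G$. We show that $\Gamma\backslash G$ has finite volume exactly when one of the two projections of $\Gamma$ has finite kernel and maps $\Gamma$ onto a lattice, and we compute this volume. We do not assume that $\Gamma$ is finitely generated or torsion-free. This extends Tholozan's volume formula for $\mathrm{SO}_0(n,1)$ to all rank one groups and removes its lattice hypothesis.
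\end{abstract}

\section*{Introduction}

\subsection*{Volume of quotients of a group manifold}

A simple Lie group $G$ is homogeneous under the action $(g_1,g_2)\cdot g=g_1gg_2^{-1}$ of $G\times G$, which preserves the Haar measure. The isotropy group is not compact, so the classical theory of lattices says little about the quotients of finite volume. For $G=\mathrm{PSL}(2,\R)$ these quotients are complete anti-de Sitter $3$-orbifolds.

Tholozan \cite{T1} computed the volume of $\Gamma\backslash \mathrm{SO}_0(n,1)$ when $\Gamma$ is the graph of a representation of a lattice. He conjectured that every quotient of finite volume is of this kind \cite[\S5.1]{T1}. His computation uses a theorem of Gu\'eritaud and Kassel \cite{GK}, which provides an equivariant contracting map. That theorem concerns real hyperbolic space, and it fails for infinitely generated groups.

In this paper we determine the volume of every proper quotient of every simple group of rank one.

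\subsection*{Statement of the results}

Let $G$ be a connected simple Lie group of real rank one with trivial center, and let $X=G/K$ be its symmetric space. We normalize the Haar measure so that its image in $X$ is $V\cdot\vol$, where $V$ is the volume of $K$. When $X$ is a complex, quaternionic or octonionic hyperbolic space of dimension $n\geq2$ over the corresponding algebra, its invariant forms are the polynomials in one form $\omega$, of degree $2$, $4$ or $8$. We scale $\omega$ so that $\omega^n=\vol$.

Let $\Gamma\subset G\times G$ be a discrete subgroup acting properly discontinuously on $G$, and let $j,\rho$ be its two projections. We order them as in Kassel's Theorem \ref{t:kassel} below. Then $j$ has finite kernel and discrete image, and we set $M=j(\Gamma)\backslash X$. Integrals over $M$ are divided by the order of $\ker j$.

\begin{MainThm}\label{t:main}
\begin{enumerate}
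\item The quotient $\Gamma\backslash G$ has finite volume if and only if $j(\Gamma)$ is a lattice in $G$.
\item In that case there exist smooth Lipschitz $(j,\rho)$-equivariant maps $f:X\to X$, and for any of them
\[
\Vol(\Gamma\backslash G)=
\begin{cases}
\displaystyle V\int_M\big(\vol+(-1)^nf^*\vol\big)&\text{if }X=\HH^n_\R,\\[3mm]
\displaystyle V\sum_{k=0}^n\int_M\omega^{n-k}\wedge f^*\omega^k&\text{otherwise.}
\end{cases}
\]
\end{enumerate}
\end{MainThm}

In particular, $\Gamma$ is finitely presented as soon as $\Gamma\backslash G$ has finite volume. The formula also yields rigidity.

\begin{MainCor}\label{c:rigid}
Assume that $\Gamma\backslash G$ has finite volume.
\begin{enumerate}
\item If $G=\mathrm{PU}(n,1)$ with $n\geq2$, then $\Vol(\Gamma\backslash G)$ is a rational multiple of $\Vol(j(\Gamma)\backslash G)$. It is constant when $\rho$ varies continuously among the representations giving proper actions.
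\item If $G=\mathrm{PSp}(n,1)$ with $n\geq 2$, or $G=F_4^{-20}$, then $\rho(\Gamma)$ is bounded and $\Vol(\Gamma\backslash G)=V\int_M\vol$.
\end{enumerate}
\end{MainCor}

The first statement is false for $n=1$ and non-uniform lattices, by \cite{T1}.

\subsection*{Earlier work and approach}

For $X=\HH^n_\R$, part (2) of Theorem \ref{t:main} is the main theorem of \cite{T1}. Lakeland and Leininger \cite{LL} gave examples, in dimensions $3$ and $4$, where the term involving $f$ is not zero. Tholozan later expressed the volume of any \emph{compact} quotient of a reductive homogeneous space as the integral of an invariant form \cite{T2}. There he obtained the second formula, and rationality, for cocompact lattices of $\mathrm{SU}(n,1)$. His argument is homological and needs compactness. We prove (2) by the fiberwise integration of \cite{T1}, with a signed count of fixed points in place of a fibration.

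The main work is part (1). We replace the contracting map by a $1$-Lipschitz map $F$ from $X$ to its injective hull, which always exists. A second moment estimate shows that, if the volume is finite, the total amount of length lost by $F$ is finite. So $F$ is almost isometric far out in the thick part of $M$. When $\dim X\geq3$, Liouville's theorem propagates this to the thin part, and a packing argument then contradicts properness unless $M$ has finite volume. The case $\dim X=2$ needs a separate argument.

The injective hull is due to Isbell and Dress, and we follow Lang \cite{La}. Our description of it by functions at infinity is close to Biswas's space of Moebius metrics \cite{Bi}. The way we leave the thin part goes back to Kazhdan and Margulis, and the loops used in dimension $2$ are those of Gromov's short bases.

\subsection*{Organization of the paper}

Section \ref{s:background} sets up the tools. Section \ref{s:formula} proves Theorem \ref{t:main}(2), the ``if'' part of (1), and Corollary \ref{c:rigid}. Section \ref{s:loss} draws the first consequences of finite volume. The ``only if'' part is proved in Section \ref{s:higher} for $\dim X\geq3$, and in Section \ref{s:ads} in the anti-de Sitter case. Section \ref{s:questions} lists two questions.

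\section{Proper quotients and Lipschitz maps}\label{s:background}

\subsection{Conventions}

We scale $X$ so that its maximal sectional curvature is $-1$. Let $h$ be its volume entropy and $o$ a base point. The Gromov product $(\cdot|\cdot)$ at $o$ extends continuously to $\overline X=X\cup\partial X$, and $d_\infty=e^{-(\cdot|\cdot)}$ is a distance on $\partial X$. We write $\nu_x$ for the visual probability measure at $x$. Visual balls of radius $r\leq1$ have measure $\asymp r^h$, and the shadow of $B(y,1)$ seen from $x$ has measure $\asymp e^{-hd(x,y)}$. The letters $c,C$ denote positive constants that may change from line to line.

For $\gamma\in\Gamma$, set
\[a(\gamma)=d(o,j(\gamma)o),\qquad b(\gamma)=d(o,\rho(\gamma)o).\]
The following is \cite[Theorem 1.1]{Ka} combined with the Benoist--Kobayashi properness criterion.

\begin{theo}[Kassel]\label{t:kassel}
If a discrete subgroup $\Gamma$ of $G\times G$ acts properly discontinuously on $G$, then, after possibly exchanging the factors, $\{\gamma: a(\gamma)-b(\gamma)\leq R\}$ is finite for every $R$.
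\end{theo}

We always order the factors in this way. Equivariant means $(j,\rho)$-equivariant. A sequence in $X$ is \emph{divergent} if its image leaves every compact subset of $M$.

\subsection{The injective hull}

Let $E$ be the set of functions $\alpha:X\to\R$ such that
\[\alpha(y)=\sup_{y'\in X}\big(d(y,y')-\alpha(y')\big)\quad\text{for all }y,\]
with the supremum distance. We use the following facts from \cite[Propositions 1.3 and 3.1, and \S3]{La}.
\begin{itemize}
\item The elements of $E$ are $1$-Lipschitz. The map $y\mapsto d(y,\cdot)$ embeds $X$ isometrically in $E$, and $d(\alpha,y)=\alpha(y)$.
\item $E$ is geodesic and Gromov hyperbolic, and lies within some distance $\delta$ of $X$. In particular $\partial E=\partial X$.
\item There is a map $\mathsf p$ from the set of functions satisfying $\alpha(y)+\alpha(y')\geq d(y,y')$ to $E$, with $\mathsf p(\alpha)\leq\alpha$. It is $1$-Lipschitz, and its explicit construction commutes with isometries of $X$.
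\end{itemize}

\begin{lem}\label{l:extension}
Let $S\subset X\times X$ be non-empty and $\Gamma$-invariant. Assume that $d(y,y')\leq d(x,x')+2R$ for all $(x,y),(x',y')\in S$. Then there is an equivariant $1$-Lipschitz map $F:X\to E$ with $d(F(x),y)\leq R$ for all $(x,y)\in S$.
\end{lem}

\begin{proof}
Take $F(x)=\mathsf p(\alpha_x)$, where $\alpha_x=R+\inf_{(x',y')\in S}\big(d(x,x')+d(y',\cdot)\big)$.
\end{proof}

Since $b-a$ is bounded above, the lemma applies to the orbit of $(o,o)$. So equivariant $1$-Lipschitz maps $X\to E$ always exist.

\begin{lem}\label{l:isometry}
The space $E$ is proper. Every isometric embedding $F:X\to E$ takes its values in $X$, and is thus an isometry of $X$.
\end{lem}

\begin{proof}
Put $\bar\alpha=\alpha-d(o,\cdot)$. If $\alpha(o)\leq R$, then $|\bar\alpha|\leq R$ and
\[\bar\alpha(y)=\sup_{y'}\big(-2\min\{(y|y'),R\}-\bar\alpha(y')\big).\]
These functions therefore extend to an equicontinuous family on $\overline X$, and $E$ is proper.

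We have $d(\alpha,\alpha')=\sup_{y,y'}(d(y,y')-\alpha(y)-\alpha'(y'))$. Pushing $y,y'$ apart along their geodesic does not decrease this expression, so
\begin{equation}\label{e:distE}
d(\alpha,\alpha')=\max_{\xi,\xi'\in\partial X}\big(-2(\xi|\xi')-\bar\alpha(\xi)-\bar\alpha'(\xi')\big).
\end{equation}

Let $\varphi$ be the boundary map of $F$, and let $\sigma$ be a geodesic from $\eta$ to $\eta'$. Choose $(\xi,\xi')$ realizing \eqref{e:distE} for $F\sigma(-t)$ and $F\sigma(t)$. By the triangle inequality this pair also realizes \eqref{e:distE} for every subsegment, and $\overline{F\sigma(0)}(\xi)-\overline{F\sigma(-t)}(\xi)=t$. By hyperbolicity $\xi\to\varphi\eta$ as $t\to\infty$, and likewise $\xi'\to\varphi\eta'$. Hence, for $x$ before $x'$ on $\sigma$,
\[-2(\varphi\eta|\varphi\eta')=\overline{F(x)}(\varphi\eta)+\overline{F(x')}(\varphi\eta')+d(x,x').\]
The Lipschitz function $x\mapsto\overline{F(x)}(\varphi\eta)-\bar x(\eta)$ is thus constant on each geodesic ending at $\eta$. These geodesics are asymptotic, so it is a constant $\kappa(\eta)$. We get
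\[2(\eta|\eta')-2(\varphi\eta|\varphi\eta')=\kappa(\eta)+\kappa(\eta'),\]
so $\varphi$ preserves cross-ratios. By Bourdon's theorem \cite{Bo}, a map $\partial X\to\partial X$ preserving cross-ratios comes from an isometry of $X$. We may thus assume $\varphi=\mathrm{id}$. Then $\kappa=0$, and \eqref{e:distE} gives $F(x)=x$.
\end{proof}

\subsection{Loss of length}

The \emph{loss} of a $1$-Lipschitz map $F:X\to E$ on the segment $[x,x']$ is
\[L(x,x')=d(x,x')-d(F(x),F(x')).\]
It is non-negative, $2$-Lipschitz in each variable, and superadditive along geodesics.

A point $x$ is \emph{$\eps$-isometric} if $L\leq\eps$ on pairs of points of $B(x,1/\eps)$. By Lemma \ref{l:isometry} and the Arzel\`a--Ascoli theorem, $F$ is then $\eps'$-close to an isometry of $X$ on $B(x,1/\eps')$, where $\eps'\to0$ as $\eps\to0$.

The local-to-global principle for quasi-geodesics \cite{CDP} gives a constant $\ell_0$ with the following property:
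\begin{equation}\label{e:localglobal}
\parbox{0.82\textwidth}{if all subsegments of $[x,x']$ of length at most $\ell_0$ have loss at most $1$, then $d(F(x),F(x'))\geq\frac34d(x,x')-1$.}
\end{equation}
We call a point \emph{good} if it is $(\ell_0+10)^{-1}$-isometric, and \emph{bad} otherwise. Thus \eqref{e:localglobal} applies to any segment that stays within distance $10$ of good points. Since triangles are thin, $F$ is a quasi-isometric embedding, with universal constants, on any union of segments of good points issuing from one point.

\begin{lem}\label{l:packing}
Let $x\in X$ and $\Lambda>0$. Let $S$ be the set of $\eta\in\partial X$ such that $[x,\eta)$ contains a segment $[x,p_\eta]$ of good points with $L(x,p_\eta)\geq\Lambda$. Then $\nu_x(S)\leq Ce^{-h\Lambda}$, with $C$ depending only on $X$.
\end{lem}

\begin{proof}
Fix a large $R$, and cover $S$ by the visual balls, seen from $x$, of center $\eta$ and radius $e^{R-d(x,p_\eta)}$. Vitali's lemma gives a disjoint subfamily, with associated points $p_i$, such that $\nu_x(S)\leq C_R\sum e^{-hd(x,p_i)}$.

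For $i\neq k$, disjointness gives $d(p_i,[x,p_k])\geq R-C$. By the Morse lemma, $F(p_i)$ is at distance at least $\frac34R-C$ from $[F(x),F(p_k)]$. Replace $F(x)$ and the $F(p_i)$ by nearby points $y$ and $y_i$ of $X$. For $R$ large, the balls $B(y_i,1)$ have disjoint shadows seen from $y$. Hence $\sum e^{-hd(F(x),F(p_i))}\leq C$. It remains to use $d(x,p_i)\geq d(F(x),F(p_i))+\Lambda$.
\end{proof}

\section{Computation of the volume}\label{s:formula}

\subsection{A substitute for the contracting map}

\begin{lem}\label{l:f}
There is a smooth Lipschitz equivariant map $f:X\to X$ such that $d(o,x)-d(o,f(x))\to+\infty$ as $x\to\infty$ in $X$.
\end{lem}

\begin{proof}
The function
\[\Phi(x,y)=\sup_{\gamma}\big(d(y,\rho(\gamma)o)-d(x,j(\gamma)o)\big)\]
is finite, $\Gamma$-invariant, $1$-Lipschitz in each variable and proper in $y$. Let $m(x)$ be its minimum in $y$, attained at a point $z$. We claim that
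\begin{equation}\label{e:Phi}
\Phi(x,y)\geq m(x)+d(y,z)-6.
\end{equation}
We may assume $d(y,z)\geq 3$. Let $z'\in[z,y]$ be at distance $3$ from $z$. Choose $w=\rho(\gamma)o$ with $d(z',w)-d(x,j(\gamma)o)\geq m(x)-1$. Then $d(z',w)\geq d(z,w)-1$. If $w'$ is the projection of $w$ to $[z,y]$, every $p\in[z,y]$ satisfies $d(p,w)\geq d(p,w')+d(w',w)-\log4$. This forces $w'\in[z,z']$. So $d(y,w)\geq d(y,z')+d(z',w)-\log4$, which gives \eqref{e:Phi}.

Let $\chi\geq0$ be a smooth bump function, equal to $1$ near $0$ and vanishing on $[1,\infty)$. Let $\mu_x$ be the measure on $X$ with density
\[y\longmapsto\int_X\chi(d(x,x'))\,\max\{0,\,1+m(x')-\Phi(x',y)\}\,dx'.\]
It is supported in $B(z,9)$ and its mass is bounded below. It depends smoothly on $x$, with bounded derivative. Let $f(x)$ be its barycenter, the minimum point of $\int d^2(\cdot,y)\,d\mu_x(y)$. By the implicit function theorem $f$ is smooth and Lipschitz. It is equivariant, and $d(f(x),z)\leq9$.

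Put $\Lambda=d(o,x)-d(o,f(x))$. Taking $\gamma=1$ gives $\Phi(x,f(x))\geq-\Lambda$, so $m(x)\geq-\Lambda-9$. By \eqref{e:Phi}, $\Phi(x,o)\geq d(o,x)-2\Lambda-24$. Thus some $\gamma$ satisfies
\[b(\gamma)\geq d(o,x)+d(x,j(\gamma)o)-2\Lambda-25\geq a(\gamma)-2\Lambda-25.\]
If $\Lambda$ is bounded above, $\gamma$ lies in a finite set by Theorem \ref{t:kassel}. The first inequality then bounds $d(o,x)$.
\end{proof}

\subsection{Counting fixed points}

\begin{proof}[Proof of Theorem \ref{t:main}(2) and of the ``if'' part of (1)]
Assume that $j(\Gamma)$ is a lattice, and take $f$ as in Lemma \ref{l:f}. The manifold
\[P=\{(x,g)\in X\times G: gf(x)=x\}\]
is $\Gamma$-invariant and fibers over $X$, with fibers the cosets of point stabilizers. A pair $(\dot x,W)$, with $W$ a Killing field, is tangent to $P$ when $W(x)=(I-d_x(gf))\dot x$. The projection $P\to G$ therefore has Jacobian $\det(I-d_x(gf))$ with respect to $d\vol(x)\,dk$.

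Fix $g$. For $x$ on a large sphere about $o$ we have $d(o,gf(x))<d(o,x)$. So the vector field $-\exp_x^{-1}(gf(x))$ points outwards there. By the Poincar\'e--Hopf theorem, for every regular value $g$,
\[\sum_{gf(x)=x}\operatorname{sign}\det(I-d_x(gf))=1.\]
The Jacobian is bounded and $\Gamma\backslash P$ has finite volume. By the area formula $\Gamma\backslash G$ has finite volume, and
\[\Vol(\Gamma\backslash G)=\int_M\int_K\det(I-kA_x)\,dk\,d\vol(x),\]
where $A_x$ is $d_xf$ followed by an element of $G$ taking $f(x)$ to $x$.

Let $\Pi_p$ be the orthogonal projection of $\Lambda^pT_xX$ onto its $K$-invariant vectors. Expanding the determinant gives
\[\int_K\det(I-kA)\,dk=V\sum_p(-1)^p\operatorname{tr}(\Pi_p\circ\Lambda^pA).\]
Each $\Pi_p$ has rank at most one. If $\theta$ is an invariant $p$-form of norm $1$, the corresponding trace times $\vol$ is $f^*\theta\wedge*\theta$. For $X=\HH^n_\R$ the invariant forms are $1$ and $\vol$. In the other cases $\theta$ is a multiple of $\omega^k$, and $f^*\theta\wedge*\theta=f^*\omega^k\wedge\omega^{n-k}$. This proves the formula for $f$.

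Let $f'$ be another smooth Lipschitz equivariant map. The geodesic homotopy from $f$ to $f'$ shows that the two integrands differ by $d\beta$, with $|\beta|\leq C\,d(f,f')$. This function grows at most linearly in the cusps, so it is integrable on $M$. Stokes's theorem for integrable forms on a complete manifold, applied in a finite torsion-free cover, gives $\int_Md\beta=0$.
\end{proof}

\subsection{Rigidity}

\begin{proof}[Proof of Corollary \ref{c:rigid}]
By Theorem \ref{t:main}, $j(\Gamma)$ is a lattice. We may pass to a torsion-free subgroup of finite index.

(1) A parabolic element has $a(\gamma^m)=O(\log m)$, and $b\leq a+C$. So the image under $\rho$ of a cusp group contains no loxodromic element. It therefore fixes a point of $X$ or preserves a Busemann function $B$. In both cases it preserves a bounded primitive of $\omega$, namely a multiple of $d^c\log\cosh r$, with $r$ the distance to the fixed point, or of $d^cB$.

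Thus $\omega$ and $f^*\omega$ have bounded primitives in the cusps of $M$. Cutting these off, we obtain compactly supported closed forms $\alpha,\beta$ that differ from $\omega,f^*\omega$ by differentials of bounded forms. By Stokes's theorem,
\[\int_M\omega^{n-k}\wedge f^*\omega^k=\int_M\alpha^{n-k}\wedge\beta^k.\]
A product of $n\geq2$ classes of $H^2_c(M,\R)$ depends only on their images in $H^2(M,\R)$. Up to a common constant, these images are the Chern classes of the canonical bundle of $X$ and of its pull-back by $f$, viewed as line bundles on $M$. They are rational, so they have rational lifts to $H^2_c$, and they are locally constant in $\rho$. Both assertions follow.

(2) Suppose that $\rho(\Gamma)$ is unbounded. By property (T) it is not elementary, so its Zariski closure has a non-compact simple factor. By Corlette's superrigidity theorem \cite{Co}, the projection of $\rho$ to this factor extends to $G$. Then $\rho$ is the composition of $j$ with an automorphism of $G$. So $a-b$ is bounded, a contradiction. Hence $\rho(\Gamma)$ fixes a point, and we may take $f$ constant.
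\end{proof}

\section{Finite volume and loss of length}\label{s:loss}

From now on we assume that $\Vol(\Gamma\backslash G)<\infty$.

\subsection{A second moment estimate}

\begin{prop}\label{p:series}
There is $c>0$ such that, for $0<\eps\leq\frac12$,
\[\sum_{\gamma\in\Gamma}e^{-ha(\gamma)-\eps|a(\gamma)-b(\gamma)|}\geq\frac c\eps.\]
\end{prop}

\begin{proof}
Let $0<\eps\leq1$, $s=h+\eps$ and $\psi(g)=e^{-sd(o,go)}$. Then $\int_G\psi\geq c/\eps$. Applying the Cauchy--Schwarz inequality to $\sum_\gamma\psi\circ\gamma$ on $\Gamma\backslash G$ gives
\[\frac{c}{\eps^2}\leq\Vol(\Gamma\backslash G)\sum_\gamma I_\gamma,\qquad I_\gamma=\int_Ge^{-sd(o,go)}e^{-sd(j(\gamma)o,\,g\rho(\gamma)o)}\,dg.\]

If $d(z,x)=t$ and $w$ is uniform on the sphere $S(z,t')$, the probability that $(x|w)_z\geq m$ is at most $Ce^{-hm}$. The mean of $e^{-sd(x,w)}$ is therefore at most
\[C\sum_{0\leq m\leq\min(t,t')}e^{-hm-s(t+t'-2m)}\leq C\,\Theta(t,t'),\qquad\Theta(t,t')=e^{-h\max(t,t')-\eps|t-t'|}.\]
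In $I_\gamma$, first fix $z=go$ and average $g\rho(\gamma)o$ over $S(z,b)$. Then integrate $z$ in polar coordinates about $j(\gamma)o$. This gives
\[I_\gamma\leq C\int_0^\infty e^{ht}\Theta(t,a)\Theta(t,b)\,dt\leq C(1+|a-b|)\,e^{-ha-\eps|a-b|}.\]
We conclude with the inequality $(1+t)e^{-\eps t}\leq C\eps^{-1}e^{-\eps t/2}$.
\end{proof}

In particular $\sum e^{-ha(\gamma)}=\infty$, so $j(\Gamma)$ is not elementary and its limit set is $\partial X$. By the Hopf--Tsuji--Sullivan theorem \cite[Th\'eor\`eme 1.7]{Ro}, this divergence implies that the geodesic flow of $M$ is conservative and ergodic for the Liouville measure.

\subsection{The total loss is finite}

Let $F:X\to E$ be \emph{any} equivariant $1$-Lipschitz map. For a unit vector $v$, let $v_t$ be its image by the geodesic flow, and let $L_t(v)$ be the loss between the base points of $v$ and $v_t$. This defines a function on $T^1M$.

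\begin{prop}\label{p:finiteloss}
For every $\ell>0$, we have $\int_{T^1M}L_\ell<\infty$.
\end{prop}

\begin{proof}
Let $A\subset T^1M$ be the image of the unit vectors based in the closed ball $B(o,2)$. Let $N_t(v)$ be the time that the orbit of $v$ spends in $A$ during $[0,t]$.

Suppose that $v$ is based in $B(o,2)$ and $v_t$ in $j(\gamma)B(o,2)$. Then $|t-a(\gamma)|\leq4$ and $|L_t(v)-a(\gamma)+b(\gamma)|\leq C$. For each $\gamma$, the set of such $(v,t)$ has measure at least $ce^{-ha(\gamma)}$, and these sets overlap boundedly. Proposition \ref{p:series} thus gives
\begin{equation}\label{e:lower}
\int_A\Big(\eps\int_0^\infty e^{-\eps L_t(v)}\,dN_t(v)\Big)dv\geq c\qquad(0<\eps\leq\tfrac12).
\end{equation}

By Theorem \ref{t:kassel}, there is $t_0$ such that $L_t(v)\geq1$ whenever $v,v_t\in A$ and $t\geq t_0$. Superadditivity gives $L_t\geq N_t/t_0-2$ on $A$. So the quantity in parentheses is bounded, uniformly in $v$ and $\eps$.

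Superadditivity also gives $\ell L_{t+\ell}(v)\geq\int_0^tL_\ell(v_s)\,ds$. If $L_\ell$ were not integrable, Hopf's ratio ergodic theorem would yield $L_t/N_t\to\infty$ almost everywhere. The quantity in parentheses would then tend to $0$ with $\eps$, for almost every $v$. By dominated convergence this contradicts \eqref{e:lower}.
\end{proof}

For $x\in X$, let $\|\cdot\|_x$ be the norm on the Lie algebra $\mathfrak g$ defined by the Cartan involution at $x$. Set
\[\mathcal W=\{W\in\mathfrak g\setminus\{0\}:\exp W\in j(\Gamma)\},\qquad\iota(x)=\inf_{W\in\mathcal W}\|W\|_x.\]
A lower bound on $\iota(x)$ bounds the multiplicity of the projection $B(x,R)\to M$ in terms of $R$. Since $L$ is Lipschitz, Proposition \ref{p:finiteloss} has the following consequence.

\begin{coro}\label{c:thick}
If $(x_k)$ is divergent and $\inf\iota(x_k)>0$, then $x_k$ is $\eps_k$-isometric for some sequence $\eps_k\to0$.
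\end{coro}

We also need the Zassenhaus--Kazhdan--Margulis lemma \cite[Chapter VIII]{Ra}. There is $\eps_0>0$, depending only on $G$, such that for each $x$ the elements $W\in\mathcal W$ with $\|W\|_x\leq\eps_0$ generate a nilpotent subalgebra $\z(x)$. We take $\eps_0$ so small that $\exp$ is injective on balls of radius $2\eps_0$.

\section{Finite volume quotients in higher dimension}\label{s:higher}

In this section $\dim X\geq3$.

We use horospherical coordinates $X=N\times(0,\infty)$ and $\partial X=N\cup\{\infty\}$, with $o=(0,1)$. Here $N$ is a Carnot group, and the vertical lines $t\mapsto(u,e^t)$ are unit speed geodesics. Translations of $N$ and the dilations $(u,s)\mapsto(D_tu,ts)$ are isometries. The formula
\[|u-v|=\frac{d_\infty(u,v)}{d_\infty(u,\infty)\,d_\infty(v,\infty)}\]
defines a left-invariant homogeneous distance on $N$. We normalize the Haar measure of $N$ so that balls of radius $r$ have measure $r^h$. We write $\nu$ for the multiple of $\nu_o$ that gives $d_\infty$-balls of radius $r\to0$ a measure equivalent to $r^h$.

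We shall use two facts on quasiconformal maps between open subsets of $N$. They are Pansu differentiable almost everywhere \cite{Pa}. Moreover, Liouville's theorem holds when $\dim N\geq3$: if the domain is connected and the differential is almost everywhere a similarity, the map is the boundary value of an isometry of $X$. See \cite{Ge} for abelian $N$, and \cite{CC} together with \cite[Theorem 4.1]{CO} in general.

\subsection{Propagation of almost isometries}

The next statement involves no group.

\begin{prop}\label{p:hartogs}
Let $F_k:X\to E$ be $1$-Lipschitz maps converging locally uniformly to $F_\infty$. Let $U\subset N$ be bounded, open and connected, and let $s_k:\overline U\to(0,1]$ be continuous with $\max s_k\to0$. Assume that all the points $(u,s_k(u))$ are $\eps_k$-isometric for $F_k$, with $\eps_k\to0$. Then $F_\infty$ has zero loss on every geodesic with both endpoints in $U$.
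\end{prop}

\begin{proof}
We may pass to subsequences, and replace $U$ by a relatively compact connected open subset.

\smallskip
\emph{Step 1: flattening the graph.} Put $\theta_k=\max(\eps_k,\sqrt{\max s_k})$ and
\[r_k(u)=\min_{v\in\overline U}\big(s_k(v)+\theta_k|u-v|\big)\leq s_k(u).\]
This function is positive and $\theta_k$-Lipschitz. The minimum is attained at a point $v$ of the closed ball $B(u,r_k(u)/\theta_k)$, with $s_k(v)\leq r_k(u)$. For $u$ in a fixed compact subset of $U$ and $k$ large, this ball lies in $U$. It is connected, so it contains a point where $s_k$ equals $r_k(u)$. Hence $(u,r_k(u))$ is within distance $2\log(1/\eps_k)+C$ of an $\eps_k$-isometric point. After shrinking $U$, all the points $p(u)=(u,r_k(u))$ are thus $2\eps_k$-isometric. We write $r$ for $r_k$.

\smallskip
\emph{Step 2: proof under the following extra assumption.}
\begin{equation}\label{e:G}
\parbox{0.82\textwidth}{There is $s_0>0$ such that, for large $k$, all the points $(u,s)$ with $u\in U$ and $r(u)\leq s\leq s_0$ are good for $F_k$.}
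\end{equation}
Below, $o(1)$ refers to $k\to\infty$ and is uniform in $u$.

By \eqref{e:localglobal}, $F_k$ maps the vertical segment from $(u,s_0)$ to $p(u)$ to a uniform quasi-geodesic, which starts at bounded distance from $o$. Let $U_0\subset U$ be a ball so small that $U_0\times\{s_0\}$ has diameter at most $1$. Then $F_k$ is a uniform quasi-isometric embedding on the union of these segments over $U_0$, and so is $F_\infty$ on $U_0\times(0,s_0]$. Thus $F_\infty$ has a boundary map $\varphi:U\to\partial X$, which is locally a quasiconformal embedding. Moreover $F_k(p(u))\to\varphi(u)$ uniformly.

Choose, measurably in $u$, an isometry $g_u$ of $X$ that is $o(1)$-close to $F_k$ on a ball about $p(u)$ whose radius tends to infinity. Set
\[r'(u)=e^{-d(o,F_k(p(u)))},\qquad\lambda_k(u)=\log\frac{r'(u)}{r(u)}.\]
Let $B'_u\subset\partial X$ be the $d_\infty$-ball of center $g_u(u)$ and radius $r'(u)$.

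By the Morse lemma, the geodesic from $p(u)$ to $w=g_u^{-1}o$ follows the vertical line upwards for a time that tends to infinity. So $w\to\infty$ in coordinates translated and dilated to make $p(u)=o$. In these coordinates,
\[e^{d(o,w)}d_\infty(g_uv,g_uv')=d_\infty(v,v')\,e^{(w|v)+(w|v')}\longrightarrow|v-v'|.\]
Returning to the original coordinates, we obtain
\begin{equation}\label{e:ball}
g_u^{-1}(B'_u)\subset B\big(u,(1+o(1))\,r(u)\big).
\end{equation}
It follows that every ray from $o$ to a point of $B'_u$ passes at bounded distance from $F_k(p(u))$.

\smallskip
\emph{A volume inequality.} Let $B\subset U_0$ be a closed ball. Suppose that $\zeta\in B'_u\cap B'_v$, with $u,v\in B$. The ray $[o,\zeta)$ passes near both $F_k(p(u))$ and $F_k(p(v))$. So one of these points, say the first, is at bounded distance from the image of the vertical segment above the other. Then $p(u)$ is at bounded distance from that segment, and $|u-v|\leq Cr(u)$.

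Since $r$ is $\theta_k$-Lipschitz, $r(v)=(1+o(1))r(u)$. The points $p(u)$ and $p(v)$ are thus at bounded distance, and $g_u,g_v$ are $o(1)$-close near them. By \eqref{e:ball}, $|v-g_u^{-1}\zeta|\leq(1+o(1))r(u)$. Fixing $u$ and letting $v$ vary, we get for every $\zeta$
\[\int_{\{v\in B\,:\,\zeta\in B'_v\}}r(v)^{-h}\,dv\leq1+o(1).\]
Integrate this in $\zeta$. The balls $B'_v$ have measure $(1+o(1))r'(v)^h$ and shrink uniformly to $\varphi(v)$. Therefore
\[\limsup_k\int_Be^{h\lambda_k}\leq\nu(\varphi(B)).\]
As $F_k$ is $1$-Lipschitz, $\lambda_k$ is bounded below. A subsequence thus converges weakly in $L^2_{\rm loc}(U)$ to a function $\lambda$. By convexity,
\begin{equation}\label{e:volume}
\int_Be^{h\lambda}\leq\nu(\varphi(B)).
\end{equation}

\smallskip
\emph{A length inequality.} Put $q(u,v)=2\log\big(d_\infty(\varphi u,\varphi v)/|u-v|\big)$. Locally uniformly on $\{\varphi u\neq\varphi v\}$, we have
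\begin{align*}
d(p(u),p(v))&=2\log|u-v|-\log r(u)-\log r(v)+o(1),\\
d(F_kp(u),F_kp(v))&=2\log d_\infty(\varphi u,\varphi v)-\log r'(u)-\log r'(v)+o(1).
\end{align*}
The loss $L_{F_k}$ of $F_k$ therefore satisfies
\begin{equation}\label{e:lossid}
0\leq L_{F_k}(p(u),p(v))=\lambda_k(u)+\lambda_k(v)-q(u,v)+o(1).
\end{equation}
Passing to the weak limit gives
\begin{equation}\label{e:length}
q(u,v)\leq\lambda(u)+\lambda(v)\quad\text{almost everywhere on }U_0\times U_0.
\end{equation}

\smallskip
\emph{The map $\varphi$ comes from an isometry.} Let $u$ be a Lebesgue point of $\lambda$ and of $e^{h\lambda}$, at which $\varphi$ has a Pansu differential $A$ and \eqref{e:length} holds for almost every $v$. By \eqref{e:length}, $A$ maps the unit ball into the ball of radius $e^{\lambda(u)}$. By \eqref{e:volume}, its Jacobian is at least $e^{h\lambda(u)}$. So $A$ is a similarity of ratio $e^{\lambda(u)}$.

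If $\dim N\geq3$, Liouville's theorem shows that $\varphi$ comes from an isometry of $X$. If $\dim N=2$, then in local complex coordinates $\varphi$ is holomorphic, after possibly composing with a reflection. Inequality \eqref{e:length} reads
\[\left|\frac{(\varphi(u)-\varphi(v))^2}{(u-v)^2\,\varphi'(u)\varphi'(v)}\right|\leq1.\]
The function inside the bars is holomorphic in $v$ and equals $1$ at $v=u$. By the maximum principle it is identically $1$. Integrating in $v$ shows that $\varphi$ is a M\"obius map. As $U$ is connected, in both cases $\varphi$ comes from a single isometry.

The conformal factor of this isometry is $e^\lambda$, so $q(u,v)=\lambda(u)+\lambda(v)$ almost everywhere on $U\times U$. By \eqref{e:lossid} and weak convergence, $L_{F_k}(p(u),p(v))\to0$ in $L^1_{\rm loc}$ off the diagonal. The segments $[p(u),p(v)]$ converge to the geodesic $(u,v)$. By Fatou's lemma $F_\infty$ has zero loss on almost every such geodesic, hence on all of them.

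\smallskip
\emph{Step 3: assumption \eqref{e:G} holds over every relatively compact subset of $U$.} Otherwise, along a subsequence, the finite number
\[Q_k=\sup\big\{\operatorname{dist}(u,N\setminus U)/s\ :\ u\in U,\ s\geq r(u),\ (u,s)\text{ bad for }F_k\big\}\]
tends to infinity. Choose such a bad point with ratio at least $Q_k/2$, and move it to $o$ by a translation and a dilation. Compose $F_k$ with isometries of $X$ so that a subsequence converges to a map $F'$.

In the new coordinates $U$ contains $B(0,Q_k/2)$. Every point $(u,s)$ with $|u|\leq Q_k/4$ and $r(u)\leq s\leq1/5$ has ratio greater than $Q_k$, so it is good. The bad point $o$ is far from the $2\eps_k$-isometric point $p(0)$, so $r(0)\to0$. As $r$ is still $\theta_k$-Lipschitz, $r\to0$ locally uniformly. Step 2 now applies to every ball of $N$ and shows that $F'$ is isometric. Then $o$ is good for $F_k$ when $k$ is large, a contradiction.
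\end{proof}

\subsection{Leaving the thin part}

We view the elements of $\mathfrak g$ as vector fields on $\partial X$. A non-zero nilpotent element has exactly one zero. The zero set of any non-zero element has at most two points or is a sphere of codimension at least $2$, since the fixed set of a Killing field has even codimension.

\begin{lem}\label{l:zeros}
Let $\z\subset\mathfrak g$ be a nilpotent subalgebra. Let $Z\subset\partial X$ be the closed set of points where some non-zero element of $\z$ vanishes. Then $Z$ lies in a finite union of closed submanifolds of codimension at least $2$. If $\z$ contains a non-zero nilpotent element, all of $\z$ vanishes at its zero.
\end{lem}

\begin{proof}
The algebraic hull of $\z$ is $\mathfrak t\oplus\mathfrak u$, where $\mathfrak t$ is central and consists of semisimple elements, and $\mathfrak u$ is the ideal of nilpotent elements. If $\mathfrak u\neq0$, it contains a non-zero central element. The whole hull vanishes at the unique zero $\xi$ of that element, so $\xi$ is the zero of every non-zero element of $\mathfrak u$.

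A zero of $W$ is a zero of both its Jordan components. So every point of $Z$ other than $\xi$ is a zero of a non-zero element of $\mathfrak t$. Finally, $\mathfrak t$ has only finitely many stabilizer subalgebras on $\partial X$, because $\partial X$ embeds in the projective space of a representation in which $\mathfrak t$ is diagonalizable over $\C$.
\end{proof}

Fix an equivariant $1$-Lipschitz map $F:X\to E$, and a sequence $(x_k)$ with $\iota(x_k)\to0$. For each $k$, choose horospherical coordinates in which $x_k=o$. Compose $F$ with isometries of $X$ so that the image of $x_k$ stays bounded. Along a subsequence, the resulting maps $F_k$ converge to some $F_\infty$, and the algebras $\z_k=\z(x_k)$ converge to a nilpotent algebra $\z$. Let $Z$ be the set attached to $\z$ by Lemma \ref{l:zeros}.

\begin{lem}\label{l:escape}
Let $U$ be a connected open set, relatively compact in $N\setminus Z$. One of the following holds.
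\begin{enumerate}
\item[(i)] $F_\infty$ has zero loss on all geodesics with both endpoints in $U$.
\item[(ii)] Along a subsequence there are points $p_k$, converging in the $k$-th coordinates to a point of $\overline U$, with the following property. There are $\gamma_k\in\Gamma$ and a nilpotent $W\in\mathcal W$ such that $j(\gamma_k)^{-1}p_k$ is bounded in $X$ and $\mathrm{Ad}(j(\gamma_k))W\in\z_k$.
\end{enumerate}
\end{lem}

\begin{proof}
Along the vertical line above $u$, the root space decomposition gives
\[\|W\|^2_{(u,s)}=\sum_{i=-2}^2s^{-2i}\|W_i\|^2_{(u,1)}.\]
Here $W$ vanishes at $u$ if and only if $W_1=W_2=0$. If moreover $W_0=0$, then $W$ is nilpotent. Since $\overline U$ avoids $Z$, for large $k$ we have
\begin{equation}\label{e:expand}
\|W\|_{(u,s)}\geq c\,s^{-1}\|W\|_o\qquad(W\in\z_k,\ u\in\overline U,\ s\leq1).
\end{equation}

There is also $C_1\geq1$ such that, for large $k$,
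\begin{equation}\label{e:nonew}
\|W'\|_o\leq C_1\|W'\|_{(u,s)}\qquad(u\in\overline U,\ s\leq1)
\end{equation}
whenever $W'$ and some non-zero element of $\z_k$ generate a nilpotent algebra. Indeed, otherwise a limit of normalized counterexamples gives a non-zero nilpotent $W'$ vanishing at a point $u\in\overline U$, which generates a nilpotent algebra with a non-zero element of $\z$. That element vanishes at $u$ by Lemma \ref{l:zeros}, so $u\in Z$, which is absurd.

Put $\eps_1=\eps_0/C_1$, and let $\mathcal W_k$ be the finite set of $W\in\mathcal W$ with $\|W\|_{x_k}\leq\eps_0$. For $W\in\mathcal W_k$, the function $t\mapsto\|W\|_{(u,e^{-t})}$ is convex. By \eqref{e:expand} it increases strictly to infinity for $t\geq C$. Since $\iota(x_k)\to0$, the equation
\[\min_{W\in\mathcal W_k}\|W\|_{(u,s)}=\eps_1\]
has a unique solution $s=s_k(u)\leq1$ for large $k$. It is continuous in $u$, and $\max s_k\to0$.

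Let $p=(u,s_k(u))$. Any $W'\in\mathcal W$ with $\|W'\|_p\leq\eps_1$ lies in $\z(p)$ together with an element of $\mathcal W_k$. By \eqref{e:nonew}, $W'\in\mathcal W_k$. Hence $\iota(p)=\eps_1$.

Suppose that the graphs of the $s_k$ eventually avoid every compact subset of $M$. Then Corollary \ref{c:thick} and Proposition \ref{p:hartogs} give (i).

Otherwise, along a subsequence, there are points $p_k$ on these graphs and $\gamma_k\in\Gamma$ such that $j(\gamma_k)^{-1}p_k$ converges in $X$. Let $W_k\in\mathcal W_k$ realize $\iota(p_k)$. By discreteness we may assume that $W=\mathrm{Ad}(j(\gamma_k))^{-1}W_k$ is independent of $k$. By \eqref{e:expand}, $\|W_k\|_{x_k}\to0$. So conjugates of $W$ accumulate at $0$, and $W$ is nilpotent. This is (ii).
\end{proof}

\subsection{Cusps}

\begin{lem}\label{l:cusp}
Let $\gamma\in\Gamma$ be such that $j(\gamma)\neq1$ is unipotent. Then the stabilizer $P$ in $j(\Gamma)$ of its fixed point acts cocompactly on the horospheres centered there.
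\end{lem}

\begin{proof}
Put the fixed point at $\infty$. The group $P$ preserves horospheres and is virtually nilpotent \cite{Bow}. A subgroup of finite index has Zariski closure $T\times N_0$, where $T$ is a compact torus and $N_0\subset N$ is a connected subgroup. We may assume that $T$ fixes $0\in N$. The projection of this subgroup to $N_0$ is Zariski dense, hence cocompact. So $P\cdot0$ is at finite Hausdorff distance from $N_0$. Suppose that $N_0\neq N$.

Consider any sequence $x_k=(0,t_k)$ with $t_k\to\infty$, so that $\iota(x_k)\to0$. Use the coordinates dilated by $1/t_k$. Along a subsequence, $D_{1/t_k}N_0$ converges to a set $N'$ which is a proper linear subspace in exponential coordinates. Apply Lemma \ref{l:escape} to a set $U$ that is relatively compact in $N\setminus(Z\cup N')$.

Case (ii) is impossible. Indeed $\z_k$ contains $\log j(\gamma)$ for large $k$, so $\mathrm{Ad}(j(\gamma_k))W$ vanishes at $\infty$ by Lemma \ref{l:zeros}. The $j(\gamma_k)$ then lie in a single coset $Pg$. So $p_k$ stays at bounded distance from a $P$-orbit, and in the dilated coordinates its limit lies in $N'$.

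Hence (i) holds for all such $U$. A component of $N\setminus N'$ stays connected when $Z$ is removed, and its closure contains $N'\cup\{\infty\}$. So $F_\infty$ has zero loss on every geodesic with endpoints in $N'\cup\{\infty\}$.

We deduce that there is $R$ with the following property. For every $m$, each subsegment of $[o,j(\gamma)^mo]$ of length at most $\ell_0$, at distance at least $R$ from both ends, has loss at most $1$. Indeed, such a subsegment lies near the vertical ray above one of the two ends. After applying a power of $\gamma$, a sequence of counterexamples would lie near points $(0,t_k)$ with $t_k\to\infty$. In the dilated coordinates the full segments would converge to a geodesic with endpoints in $N'\cup\{\infty\}$, on which $F_\infty$ has positive loss. This is impossible.

By \eqref{e:localglobal}, $b(\gamma^m)\geq\frac34a(\gamma^m)-C$. On the other hand, $a(\gamma^m)=\kappa\log m+O(1)$ with $\kappa\in\{1,2\}$. By the Jordan decomposition of $\rho(\gamma)$, the sequence $b(\gamma^m)$ either grows linearly or equals $\kappa'\log m+O(1)$ with $\kappa'\in\{0,1,2\}$. Theorem \ref{t:kassel} excludes linear growth and forces $\kappa'<\kappa$. So $\kappa'\leq\kappa/2$, a contradiction.
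\end{proof}

By the Margulis lemma, each orbit of such fixed points thus defines a cusp of $M$, of finite volume and with compact boundary.

\begin{prop}\label{p:bad}
The image in $M$ of the set of bad points lies in the union of a compact set and finitely many of these cusps.
\end{prop}

\begin{proof}
There are countably many cusps. If the statement fails, there is a divergent sequence $(x_k)$ of bad points that eventually avoids each cusp. By Corollary \ref{c:thick}, $\iota(x_k)\to0$, so we may apply Lemma \ref{l:escape}.

The set $N\setminus Z$ is connected and dense. If (i) held for every $U$, the map $F_\infty$ would be isometric, and $x_k$ would be good for large $k$. So (ii) holds for some $U$.

Let $\xi$ be the zero of $W$. In the $k$-th coordinates, the points $j(\gamma_k)\xi$ accumulate in $Z$, while $p_k$ tends to a point of $\overline U$. The ray $[p_k,j(\gamma_k)\xi)$ therefore passes at bounded distance from $x_k$. Thus $j(\gamma_k)^{-1}x_k$ stays at bounded distance from a fixed ray ending at $\xi$. As $(x_k)$ is divergent, it enters the cusp of $\xi$, a contradiction.
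\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}(1) when $\dim X\geq3$]
By Proposition \ref{p:bad}, there is a closed set $M_0\subset M$ of finite positive volume, with compact boundary, outside which all points are good. Suppose that $M$ has infinite volume. By ergodicity, there are points $x$ outside $M_0$, arbitrarily far from $\partial M_0$, such that almost every ray from $x$ meets $M_0$.

Fix $\Lambda$ so that the bound in Lemma \ref{l:packing} is less than $1/3$. Then some geodesic through $x$ first meets the preimage of $M_0$, in its two directions, at points $p,p'$ with $L(x,p)\leq\Lambda$ and $L(x,p')\leq\Lambda$. The segment $[p,p']$ consists of good points, so its image is a quasi-geodesic. By the Morse lemma, $L(p,p')\leq2\Lambda+C$.

Both $p$ and $p'$ project to the compact set $\partial M_0$. We obtain $\gamma\in\Gamma$ with $a(\gamma)\geq d(p,p')-C$ and $a(\gamma)-b(\gamma)\leq C$, where $C$ is independent of $x$. As $d(p,p')$ is arbitrarily large, this contradicts Theorem \ref{t:kassel}.
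\end{proof}

\section{Finite volume anti-de Sitter quotients}\label{s:ads}

Now let $X=\HH^2_\R$, and suppose that $j(\Gamma)$ is not a lattice. Its limit set is the whole circle, so it is not finitely generated. We shall reach a contradiction.

Choose $o$ with trivial stabilizer in $j(\Gamma)$, and a small $\eps_1<\min(\eps_0,\iota(o))$. Nilpotent subalgebras of $\mathfrak g$ have dimension at most one. So each component $T$ of $\{\iota<\eps_1\}$ is a disc, a horodisc, or a band about a geodesic. It is preserved by an element $\tau\in j(\Gamma)$, respectively elliptic, parabolic or hyperbolic, which moves the points of $\partial T$ by at most $1$. Each $T$ has finite area in $M$. Hence the thick part $\{\iota\geq\eps_1\}$ contains a divergent sequence. We call a point \emph{fairly thick} if it is within distance $100$ of the thick part. Corollary \ref{c:thick} applies to such points.

\subsection{A map with values in the plane}

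\begin{lem}\label{l:plane}
There is an equivariant $1$-Lipschitz map $f:X\to X$. Along any divergent sequence of fairly thick points, $f$ is asymptotic to orientation reversing isometries.
\end{lem}

\begin{proof}
Let $F:X\to E$ be equivariant and $1$-Lipschitz. By Corollary \ref{c:thick}, $F(X)$ is unbounded. It is fixed pointwise by $\rho(\ker j)$, while a non-trivial rotation has a bounded fixed set in $E$. So $j$ is injective.

Suppose that $\rho(\Gamma)$ fixes a point $\xi\in\partial X$. The flow $\psi_t$ towards $\xi$ is $1$-Lipschitz for $t\geq0$ and commutes with $\rho(\Gamma)$. Apply Lemma \ref{l:extension} to the set of $(x,\psi_t(y))$ with $d(F(x),y)\leq\delta$, and call $F_t$ the resulting map. Now $\psi_t$ sends two points at distance $t$ on a horocycle centered at $\xi$ to points at distance at most $1$. For a large fixed $t$, it follows that $F_t$ has loss at least $1$, on a segment of bounded length, wherever $F$ is sufficiently close to an isometry. This contradicts Corollary \ref{c:thick} for $F_t$. So $\rho(\Gamma)$ fixes no point of $\partial X$.

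Exhaust $\Gamma$ by finitely generated subgroups $\Gamma_k$ with $j(\Gamma_k)$ non-elementary. They are geometrically finite. For geometrically finite $j$, the conclusion of Theorem \ref{t:kassel} implies the existence of an equivariant map with Lipschitz constant less than $1$ \cite[Theorem 1.8]{GK}. Let $f_k$ be such a map for $\Gamma_k$. Some finite subset of $\rho(\Gamma)$ has no common fixed point in $\partial X$, and it moves $f_k(o)$ by a bounded amount. So $f_k(o)$ is bounded, and a subsequence converges to the required map $f$.

Along a divergent fairly thick sequence $(x_k)$, the map $f$ is asymptotic to isometries $g_k$. Suppose that infinitely many of them preserve the orientation. We may assume that all do, and that the $x_k$ are pairwise at distance more than $2$ in $M$. Let $O_k\subset G$ be the set of $g$ such that $gf$ is $\frac1{10}$-close on $B(x_k,1)$ to the half-turn about $x_k$. Its Haar measure is bounded below for large $k$.

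Let $g\in O_k$. Sending $x$ to the midpoint of $[x,gf(x)]$ maps $B(x_k,1)$ into itself, so $gf$ has a fixed point there. It has none on the boundary circle, and its fixed set is convex. So all its fixed points lie in $B(x_k,1)$. The $O_k$ therefore project to disjoint subsets of $\Gamma\backslash G$, with bounded multiplicity. This contradicts the finiteness of the volume.
\end{proof}

Let $L$ be the loss of $f$, and put $\Delta(x)=\iint_{B(x,10)^2}L$. By Proposition \ref{p:finiteloss},
\begin{equation}\label{e:sum}
\sum_i\Delta(z_i)\leq C
\end{equation}
for any family of fairly thick points $z_i$ that are $1$-separated in $M$, with $C$ independent of the family.

We now smooth $f$ in the hyperboloid model, where $\langle x,x'\rangle=-\cosh d(x,x')$. Choose $c_0$ so that $c_0\int_{B(x,1)}z\,dz=x$, and set $\bar f(x)=c_0\int_{B(x,1)}f(z)\,dz$. Then
\[\cosh d(x,x')+\langle\bar f(x),\bar f(x')\rangle=c_0^2\iint_{B(x,1)\times B(x',1)}\big(\cosh d(z,z')-\cosh d(fz,fz')\big)\geq0.\]
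Let $\tilde f(x)\in X$ be the normalization of $\bar f(x)$. The map $\tilde f$ is equivariant and within distance $1$ of $f$, and it is close to an isometry wherever $f$ is. When $\Delta(x)$ and $\Delta(x')$ are small, the identity above gives
\begin{align}
\cosh d(\tilde fq,\tilde fq')&=\cosh d(q,q')+O(\Delta(x)),\label{e:near}\\
\cosh d(\tilde fq,\tilde fq')&\leq\big(1+O(\Delta(x)+\Delta(x'))\big)\cosh d(q,q').\label{e:far}
\end{align}
Here \eqref{e:near} holds for $q,q'\in B(x,9)$, and \eqref{e:far} for $q\in B(x,9)$ and $q'\in B(x',9)$.

\subsection{Crossing a band}

Let $T$ be a band of width at least $90$, and let $\ell\leq1$ be the translation length of $\tau$. We use Fermi coordinates $(r,w)$, where $r$ is the signed distance to the axis and $w$ the position along it. Let $A$ be the set of points of $T$ within distance $6$ of $\partial T$.

\begin{lem}\label{l:band}
Let $z,z'\in A$ lie on opposite sides of the axis and outside a sufficiently large compact subset of $M$. Put $\Delta=\Delta(z)+\Delta(z')$. If $q_1,q_2\in A$ lie on opposite sides and $|w(q_1)-w(q_2)|\leq1$, then
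\[d(\tilde fq_1,\tilde fq_2)=d(q_1,q_2)+O(\Delta).\]
\end{lem}

\begin{proof}
Every point of $A$ has a translate by a power of $\tau$ within distance $7$ of $z$ or $z'$. For $q\in A$, the triangle $(\tau^{-1}q,q,\tau q)$ is uniformly non-degenerate, and its orientation depends on the side containing $q$. By Lemma \ref{l:plane}, $\tilde f$ reverses the orientation of all these triangles.

Let $\tau'$ be the element of $\rho(\Gamma)$ corresponding to $\tau$. For an elliptic or parabolic $\tau'$, all non-degenerate triangles $(\tau'^{-1}y,y,\tau'y)$ have the same orientation. So $\tau'$ is hyperbolic, and its axis separates the images of the two sides of $A$. Its translation length satisfies $\ell'\leq\ell$, since $f$ is $1$-Lipschitz.

Let $(r',w')$ be the Fermi coordinates of $\tilde f(q)$ about this axis. Applying \eqref{e:near} to $q$ and $\tau q$ gives
\[\sinh(\ell'/2)\cosh r'=(1+O(\Delta))\sinh(\ell/2)\cosh r.\]
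Hence $|r'|\geq|r|-O(\Delta)$ on $A$. Applying \eqref{e:far} to $(r,w)$ and $(-r,w)$ gives the opposite inequality. So $|r'|=|r|+O(\Delta)$ and $\ell'=(1+O(\Delta))\ell$.

For points on opposite sides, with $\varpi=w_2-w_1$, we have
\[\cosh d(q_1,q_2)=\cosh r_1\cosh r_2\cosh\varpi+|\sinh r_1\sinh r_2|.\]
Let $\varpi'=w_2'-w_1'$. Then \eqref{e:far}, applied to $q_1$ and $\tau^mq_2$, yields
\[\cosh(\varpi'+m\ell')\leq(1+O(\Delta))\cosh(\varpi+m\ell).\]
Taking $m\ell\in[2,3]$ and then $m\ell\in[-3,-2]$, we get $\varpi'=\varpi+O(\Delta)$. The lemma follows from the distance formula.
\end{proof}

\subsection{Short generators}

\begin{proof}[Proof of Theorem \ref{t:main}(1) when $\dim X=2$]
Call $\gamma\in\Gamma$ \emph{indecomposable} if it is not a product of two elements with smaller $a$. These elements generate $\Gamma$. We shall bound $a(\gamma)-b(\gamma)$ uniformly on them. By Theorem \ref{t:kassel} they are then finite in number, which is the desired contradiction.

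Let $\gamma$ be indecomposable and $\sigma=[o,j(\gamma)o]$. No point of the orbit of $o$ is at distance less than $a(\gamma)/2$ from the midpoint of $\sigma$. So each half of $\sigma$ is minimizing in $M$.

Let $[p,p']$ be a passage of $\sigma$ through a thin component $T$, with $d(p,p')>1$. By symmetry we may assume $d(o,p)\leq d(p',j(\gamma)o)$. Then $d(o,\tau^{\pm1}o)<a(\gamma)$. If $\tau^{\pm1}p$ were closer to $p'$ than $p$ is, we would also have $d(\tau^{\pm1}o,j(\gamma)o)<a(\gamma)$, and $\gamma$ would be decomposable. It follows that $T$ is a band, that $p$ and $p'$ lie on opposite sides of it, and that $|w(p)-w(p')|\leq\ell/2$.

Mark points along $\sigma$ at intervals of length $2$. In each passage of length at least $100$, erase the marked points at distance more than $6$ from both ends of the passage. The remaining points are fairly thick. Erase also those within distance $R$ of the ends of $\sigma$, where $R$ is a large constant. Since the halves of $\sigma$ are minimizing, the remaining points $z_0,\dots,z_m$ lie outside $B(o,R)$ in $M$. So Lemma \ref{l:band} applies to them, and the $\Delta(z_i)$ are small. Only finitely many bands come within distance $R+2$ of $o$ in $M$. Hence, unless $a(\gamma)$ is bounded, $z_0$ and $z_m$ are at bounded distance from the ends of $\sigma$.

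Put $y_i=\tilde f(z_i)$ and $\Delta_i=\Delta(z_{i-1})+\Delta(z_i)+\Delta(z_{i+1})$. By \eqref{e:sum}, applied to each half of $\sigma$, we have $\sum\Delta_i\leq C$. By \eqref{e:near} and Lemma \ref{l:band}, the mutual distances of $y_{i-1},y_i,y_{i+1}$ agree with those of $z_{i-1},z_i,z_{i+1}$ up to $O(\Delta_i)$. The broken geodesic $(y_i)$ thus has sides of length at least $1$, and small exterior angles $\theta_i$ with $\theta_i^2\leq C\Delta_i$.

Let $\beta_i$ be the exterior angle at $y_i$ of the triangle $y_0y_iy_{i+1}$. Its angle at $y_{i+1}$ is at most $\beta_i/2$ as long as $\beta_i$ is small. So $\beta_{i+1}\leq\beta_i/2+\theta_{i+1}$, all the $\beta_i$ are small, and $\sum\beta_i^2\leq4\sum\theta_i^2\leq C$. The law of cosines gives
\[d(y_0,y_{i+1})\geq d(y_0,y_i)+d(y_i,y_{i+1})-C\beta_i^2.\]
Summing over $i$, we obtain $d(y_0,y_m)\geq d(z_0,z_m)-C$. Hence $b(\gamma)\geq a(\gamma)-C$.
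\end{proof}

\section{Some open questions}\label{s:questions}

Our arguments use rank one throughout, starting with Theorem \ref{t:kassel}. They do not settle the question of finite generation, raised in \cite{T1}, for general homogeneous spaces. The next case to consider is the following.

\begin{ques}
Let $G$ be a simple Lie group of higher rank, and let $\Gamma\subset G\times G$ act properly discontinuously on $G$ with finite covolume. Is $\Gamma$ finitely generated?
\end{ques}

For $G=\mathrm{PSL}(2,\R)$, the examples of \cite{T1} show that the ratio of $\Vol(\Gamma\backslash G)$ to $\Vol(j(\Gamma)\backslash G)$ can be arbitrarily small.

\begin{ques}
Is this ratio bounded below by a positive constant depending only on $G$ when $\dim X\geq3$?
\end{ques}

\end{document}
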